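\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}

\newcommand{\bT}{\mathsf{T}}
\newcommand{\dv}{\mathsf{v}}
\newcommand{\dw}{\mathsf{w}}
\newcommand{\du}{\mathsf{u}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ver}{\mathbf{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
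\newcommand{\qm}{\mathsf{QM}}
\newcommand{\git}{/\!\!/}
\newcommand{\vrs}{\hat{\mathcal{O}}_{\mathrm{vir}}}
\newcommand{\trade}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}

\title{On the vertex functions of slices of quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinkins showed that the vertex function of a type $A$ quiver variety is a pullback of the vertex function of a larger one, framed only at the last vertex. We extend this to all quivers, all generic stability conditions and all descendants: the vertex function of a Nakajima variety restricts to the vertex function of each of its transversal slices. The capped vertex and the capping operator restrict as well. We deduce that, for any connected quiver and any vertex $o$, every vertex function is a limit of pullbacks of vertex functions framed only at $o$. We determine the quivers without loops for which a suitable $o$ makes the limit unnecessary.
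\end{abstract}

\tableofcontents

\section{Introduction}

Let $Q$ be a finite quiver with vertex set $Q_0$. Loops and multiple arrows are allowed. To $\dv,\dw\in\ZZ_{\ge0}^{Q_0}$ and a generic stability parameter $\theta$, Nakajima \cite{Nak94} attaches a smooth symplectic variety $\cM_\theta(\dv,\dw)$. Its vertex function $\ver(z)$, introduced by Okounkov \cite{Ok}, is a generating series of $K$-theoretic counts of quasimaps from $\mathbb{P}^1$.

For the quiver $A_m$ and $\theta^-=-(1,\dots,1)$, Dinkins \cite{D} constructed equivariant embeddings $\Phi:\cM\hookrightarrow\cM'$ that move framings to the vertex $m$, and proved that
\begin{equation}\label{old}
\Phi^*\ver'(z)=\ver(\tilde z),
\end{equation}
where each $\tilde z_i/z_i$ is a power of the loop parameter $q$. Botta and Dinkins \cite[Theorem 5.10]{BD} extended this to the D5 resolutions \cite{BR} of bow varieties of finite type $A$, which is the most general version we know of. In this paper we prove a form of (\ref{old}) for every Nakajima variety.

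\subsection{Slices and embeddings}

Let a torus $\bT$ act on $\cM'=\cM_\theta(\dv',\dw')$. Let $\theta_0$ lie in the closure of the chamber of $\theta$; the basic case is $\theta_0=0$. Near a $\bT$-fixed point $x$ of $\cM'_{\theta_0}=\cM_{\theta_0}(\dv',\dw')$, the map $\cM'\to\cM'_{\theta_0}$ is modelled on another quiver variety $\cM$, the \emph{slice} at $x$. The quiver of $\cM$ has a vertex $\alpha$ for each unframed stable summand of $x$. Write $\beta_\alpha$ for the dimension vector of this summand.

The model is only \'etale local, but it gives a ring homomorphism
\[
\res_x:K_\bT(\cM')\to K_\bT(\cM)
\]
compatible with tautological classes (section \ref{secslice}). In section \ref{secembed} we give conditions under which the model comes from a closed embedding. The pullbacks in (\ref{old}) arise in this way.

\subsection{Vertex functions}

Write $\ver^{(\tau)}$ for the vertex function with descendant $\tau$. A subscript $\theta_0$ means that we keep only the degrees $d$ with $\theta_0\cdot d=0$, which is no condition when $\theta_0=0$.

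\begin{Theorem}[Theorem \ref{main}]\label{intro1}
For every quiver, generic $\theta$, slice and descendant,
\[
\res_x\ver'^{(\tau)}_{\theta_0}(z)=\ver^{(\tau)}(\tilde z),\qquad \tilde z_\alpha=q^{s_\alpha}z^{\beta_\alpha},
\]
with explicit integers $s_\alpha$. On the right, $\tau$ is restricted to the stabilizer of $x$. The capped vertex and the capping operator satisfy the same identity, with conjugation by a line bundle in place of the shift by $q$.
\end{Theorem}

The proof of (\ref{old}) in \cite{D} matches the contributions of isolated torus fixed quasimaps. For general quivers the fixed quasimaps are not isolated. We show instead that the two quasimap spaces, with their obstruction theories, are \'etale locally isomorphic up to an affine space factor. The reason is that a quasimap is contracted to a point in the affine quotient.

The main consequence of (\ref{old}) is that cotangent bundles of flag varieties determine all vertex functions of type $A$. This has an analogue for every connected quiver and every choice of framed vertex.

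\begin{Theorem}[Theorem \ref{limit}]\label{intro2}
Let $Q$ be connected and let $o\in Q_0$. Every $\cM_\theta(\dv,\dw)$ has a sequence of closed embeddings $\Phi_\ell$ into quiver varieties of $Q$ framed only at $o$, equivariant for its full torus, such that
\[
\lim_{\ell\to\infty}\Phi_\ell^*\ver_\ell=\ver
\]
after rescaling the K\"ahler parameters. The same holds with descendants.
\end{Theorem}

For $n\ge6$, let $E_n$ be the tree with three legs of $1$, $2$ and $n-4$ vertices attached to a central vertex.

\begin{Theorem}[Theorem \ref{exact}]\label{intro3}
Let $Q$ be connected and without loops. The limit in Theorem \ref{intro2} can be omitted, for a suitable $o$ and all $\theta,\dv,\dw$, if and only if the graph of $Q$ is $A_n$, $D_n$ with $n$ odd, or $E_n$ with $n\geq 6$.
\end{Theorem}

The obstruction in Theorem \ref{intro3} is read off from the vertex functions themselves, so it excludes specializations that do not come from slices too. We do not classify the quivers with loops. We also show that all vertex functions of types $D$, $E_6$ and $E_7$ are pullbacks of ones with minuscule framings, the setting studied in \cite{DJ,DKK}.

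Several ingredients come from earlier work. The local structure of quiver varieties is due to Nakajima \cite{Nak94,Nak01}, and its \'etale form to Crawley-Boevey \cite{CB}; see \cite{BS} for $\theta_0\ne0$. Sections \ref{secnot} and \ref{secetale} follow \cite[\S4]{CB}, keeping track of the torus and the derived structure. Global embeddings of type $A$ slices go back to Maffei \cite{Maf}, and slices give intertwiners of Yangian modules in \cite{MO}. That quasimaps are contracted in the affine quotient is used in \cite{CKM,Ok}, and a related observation underlies the proof in \cite{BD}. For the Bethe equations of linear quivers, the specializations in (\ref{old}) appear in \cite{GK,KZ} and are known as Higgsing.

\section{Review of quiver varieties}

\subsection{Definition and torus action}

Let $Q_1$ be the set of arrows. The letter $e$ denotes an arrow of $Q$, and $h$ an arrow of its double. The Cartan matrix is given by $(C\du)_i=2\du_i-\sum_{h:j\to i}\du_j$, and $\epsilon_i$ are the standard basis vectors of $\ZZ^{Q_0}$.

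Let $\bT_\dw$ be the torus with coordinates $\hbar$, $t_e$ for $e\in Q_1$, and $a_{i,r}$ for $1\le r\le \dw_i$. For the reverse arrow $\bar e$ put $t_{\bar e}=\hbar/t_e$. Let $W_i=\sum_r a_{i,r}$, let $\dim V_i=\dv_i$, and let $G=\prod_iGL(V_i)$. Set
\[
R=\bigoplus_{e:i\to j}t_e^{-1}\Hom(V_i,V_j)\oplus\bigoplus_i\Hom(W_i,V_i),\qquad \bM(V,W)=R\oplus\hbar^{-1}R^* .
\]
A point of $\bM=\bM(V,W)$ is a triple $(X,I,J)$, with $X=(X_h)$, $I:W\to V$ and $J:V\to W$. The moment map $\mu:\bM\to\hbar^{-1}\fg^*$ is $\langle\mu(m),\xi\rangle=\frac12\omega(\xi m,m)$, and
\[
\cM_\theta(\dv,\dw)=\mu^{-1}(0)\git_\theta G,\qquad \fX=[\mu^{-1}(0)/G].
\]
The zero locus is scheme-theoretic in the first formula and derived in the second. We write $\mathcal{L}_\theta$ for the line bundle on $\fX$ used to form the quotient, and $\cV_i$ for the tautological bundles.

A torus $\bT$ always acts through a homomorphism to $\bT_\dw$. This amounts to a choice of characters $\hbar,t_e$ and of $\bT$-module structures on the $W_i$. If the $V_i$ are also $\bT$-modules, then a point of $\bM$ is fixed exactly when $X_h$, $I$ and $J$ multiply weights by $t_h$, $1$ and $\hbar$ respectively. For $Q_0$-graded $\bT$-modules $U$ and $W$ we put
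\begin{equation}\label{Delta}
\Delta_i(U,W)=W_i-(1+\hbar)U_i+\sum_{h:j\to i}t_hU_j\in K_\bT(pt).
\end{equation}
The dimension vector of $\Delta(U,W)$ is $\dw-C\du$.

\subsection{Criterion for semistability}

By \cite[Proposition 5.1.5]{Gin}, a point of $\mu^{-1}(0)$ is $\theta$-semistable if and only if every $X$-stable graded subspace $S\subset V$ satisfies
\[
S\subset\ker J\ \Rightarrow\ \theta\cdot\dim S\le0,\qquad S\supset\Ima I\ \Rightarrow\ \theta\cdot\dim (V/S)\ge0 .
\]
For $\theta^-$ this says that $\Ima I$ generates $V$.

Call $\theta$ \emph{generic} if $\theta\cdot\beta\neq0$ for all nonzero dimension vectors $\beta\le\dv$. Then $G$ acts freely on the semistable locus, and $\cM_\theta(\dv,\dw)$ is a smooth open substack of $\fX$. Call $\theta_0$ \emph{adjacent} to $\theta$ if $(\theta\cdot\beta)(\theta_0\cdot\beta)\ge0$ for all such $\beta$. In that case $\theta$-semistable points are $\theta_0$-semistable, and $k\theta+l\theta_0$ has the same semistable points as $\theta$ for $k>0$, $l\ge0$.

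A point of $\mu^{-1}(0)$ is \emph{simple} if $\Ima I$ generates $V$ and $\ker J$ contains no nonzero $X$-stable graded subspace. Equivalently, its orbit is closed and its stabilizer is trivial.

\section{The slice: local case}\label{secslice}

\subsection{Notations}\label{secnot}

Primes refer to $\cM'=\cM_\theta(\dv',\dw')$, with $\theta$ generic. Fix an adjacent $\theta_0$ and a $\bT$-fixed point of $\cM'_{\theta_0}$. Represent it by a polystable point
\[
x=x_\infty\oplus\bigoplus_\alpha x_\alpha\otimes V_\alpha\in\mu'^{-1}(0).
\]
Here $x_\infty$ is framed and $\theta_0$-stable. The $x_\alpha$ are pairwise nonisomorphic unframed $\theta_0$-stable representations, of dimensions $\beta_\alpha$ with $\theta_0\cdot\beta_\alpha=0$.

The stabilizer of $x$ in $G'$ is $G=\prod_\alpha GL(V_\alpha)$. Its stabilizer $\Gamma$ in $G'\times\bT$ is an extension of $\bT$ by $G$, hence connected and reductive. The center of $\Gamma$ is an extension of $\bT$ by the center of $G$, which is a torus, so it splits. We fix a splitting $\Gamma=G\times\bT$.

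Write $\fg'=\fg\oplus\fk$ as $\Gamma$-modules. The space $E=\fg'x\cong\fk$ is isotropic because $\mu'(x)=0$. Choose a $\Gamma$-stable complement $F_0$ to $E^\perp$, and define $\kappa:F_0\to E$ by $\omega(\kappa y,y')=\omega(y,y')$ for $y,y'\in F_0$. Then $F=(1-\frac12\kappa)F_0$ is an isotropic $\Gamma$-stable complement to $E^\perp$. With $\bN=(E\oplus F)^\perp$ we have
\[
\bM'=E\oplus\bN\oplus F,\qquad F\cong\hbar^{-1}\fk^*.
\]

By \cite[\S\S3--4]{CB}, $\bN\cong E^\perp/E$ is a direct sum of spaces $\Hom(V_\alpha,V_{\alpha'})\otimes N_{\alpha\alpha'}$, where the indices may be $\infty$ and $V_\infty=\CC$. The form $\omega$ pairs $N_{\alpha\alpha'}$ with $N_{\alpha'\alpha}$. Choose dual bases of $\bT$-weight vectors in these spaces, taking Darboux bases when $\alpha=\alpha'$. This gives
\[
\bN=\bM\oplus L,
\]
where $G$ acts trivially on $L=N_{\infty\infty}$, and $\bM$ is the space of framed representations of a doubled quiver with vertices $\alpha$ and gauge group $G$. The parameter $(\theta\cdot\beta_\alpha)_\alpha$ is generic. The resulting quiver variety $\cM$ is the \emph{slice}, and unprimed symbols refer to it. In $K_\Gamma(pt)$,
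\begin{equation}\label{char}
\bM'-\fg'-\hbar^{-1}\fg'^*=\bM-\fg-\hbar^{-1}\fg^*+L.
\end{equation}

\begin{Example}\label{basic}
Suppose that each $x_\alpha$ is one-dimensional with zero maps. Then $V'=U\oplus V$, where $x_\infty$ lives on $U$. We choose the splitting so that $\bT$ acts trivially on $V$. Comparing the summands $\Hom(V_i,V_j)$ and $V_i$ on the two sides of (\ref{char}) shows that the slice is a quiver variety of $Q$ itself, with the same $t_e$ and with framing
\[
W_i=\Delta_i(U,W').
\]
This applies to any $V$ supported on the vertices where $\theta_0$ vanishes. In particular $\Delta_i(U,W')$ is the class of an actual module at all such vertices.
\end{Example}

\subsection{Construction of the correspondence}\label{secetale}

Choose a $G'\times\bT$-semi-invariant polynomial $f$ on $\bM'$ which defines a section of a positive power of $\mathcal{L}_{\theta_0}$ and has $f(x)\ne0$. Take $f=1$ if $\theta_0=0$. Let $\fX'_f\subset\fX'$ be the locus $f\neq0$, and let $B'\subset\cM'_{\theta_0}$ be its affine quotient. Let $\cM_0$ be the affine quotient of $\fX$.

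\begin{Proposition}\label{etale}
There are $\bT$-equivariant \'etale maps $p,\psi$ of derived stacks whose classical truncations fit into Cartesian squares
\[
\begin{tikzcd}
\fX\times L\arrow[d] & \fS\arrow[l,"p"']\arrow[r,"\psi"]\arrow[d] & \fX'_f\arrow[d]\\
\cM_0\times L & B\arrow[l]\arrow[r] & B'
\end{tikzcd}
\]
Here $B$ is affine, the bottom maps are \'etale, and a fixed point $b_0\in B$ maps to $0$ and to $[x]$. For $\tau\in K_{G'\times\bT}(pt)$ we have $\psi^*\tau=p^*(\tau|_\Gamma)$. The open substacks $p^{-1}(\cM\times L)$ and $\psi^{-1}(\cM')$ coincide.
\end{Proposition}

\begin{proof}
We use Luna's fundamental lemma \cite[p.~94]{Luna}. Let $\phi:Y_1\to Y_2$ be an equivariant map of smooth affine varieties with an action of a reductive group $H$. Suppose that $\phi$ is \'etale at $y$ and injective on $Hy$, and that $Hy$ and $H\phi(y)$ are closed. The lemma says that, over a neighborhood of $[y]$, the map $Y_1\git H\to Y_2\git H$ is \'etale and $\phi$ is its base change. This property passes to the preimage of a closed invariant subscheme of $Y_2$. If $\bT$ acts compatibly and fixes $[y]$, the largest such neighborhood is $\bT$-stable. It then contains a principal neighborhood defined by a $\bT$-invariant function.

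Let $Y\subset\bN\oplus F$ be the nonvanishing locus of a $\Gamma$-invariant polynomial $g$ with $g(0)\ne0$. We start with $g(y)=f(x+y)$ and shrink $Y$ as needed. The map
\[
G'\times_GY\to\{f\neq0\}\subset\bM',\qquad [k,y]\mapsto k(x+y),
\]
is \'etale at $[1,0]$ and satisfies Luna's hypotheses. So we may assume that the conclusion holds everywhere. Let $\fS$ be the quotient by $G$ of the derived zero locus of $y\mapsto\mu'(x+y)$ on $Y$, and let $B$ be the affine quotient of its truncation. This gives $\psi$ and the right square.

Next put
\[
S=\{y\in Y:\mu'(x+y)|_{\fk}=0\}.
\]
The differential of $\mu'|_\fk$ at $x$ vanishes on $\bN$ and maps $F$ isomorphically to $\fk^*$. After shrinking $Y$, the scheme $S$ is cut out transversally, and the projection $S\to\bN$ is \'etale and satisfies Luna's conclusion. For $\xi\in\fg$, $n\in\bN$ and $y\in F$,
\[
\omega(\xi(x+n+y),x+n+y)=\omega(\xi n,n),
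\]
because $\xi x=0$ and $F$ is $G$-stable, isotropic and orthogonal to $\bN$. So the remaining equations $\mu'|_\fg=0$ on $S$ are the pullback of the equations $\mu=0$ on $\bN$. Hence $\fS$ is the derived base change of $\fX\times L$ along $[S/G]\to[\bN/G]$. This gives $p$ and the left square. The assertion about $\tau$ holds by construction.

By flat base change, the sections of powers of $\mathcal{L}_\theta$ on the truncation of $\fS$ are generated over $\CC[B]$ by those pulled back from either side. So their common zero locus is the preimage of the corresponding locus on either side. On $\fX\times L$ its complement is $\cM\times L$. On $\fX'_f$ a section has the form $f'/f^r$, with $f'$ a section of some $\mathcal{L}_{k\theta+l\theta_0}$ on $\fX'$. By adjacency the complement is $\cM'\cap\fX'_f$.
\end{proof}

We denote the common open substack by $\cS$. It is a smooth variety with \'etale maps to $\cM\times L$ and $\cM'$. We also write $p$ for the composite $\cS\to\cM$.

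\subsection{Induced map on \texorpdfstring{$K$}{K}-theory}

\begin{Lemma}\label{sp}
The homomorphism of $K_\bT(pt)$-algebras $p^*:K_\bT(\cM)\to K_\bT(\cS)$ has a left inverse $\mathrm{sp}$.
\end{Lemma}

\begin{proof}
Put $\widehat\cM=\cM\times L$, so that $K_\bT(\widehat\cM)=K_\bT(\cM)$. Scalar multiplication on $\bN$ induces an action of $\CC^\times$ on $\widehat\cM$ and a map $\mathbb{A}^1\times\widehat\cM\to\cM_0\times L$. Both commute with $\bT$. The variety
\[
\mathcal{Z}=(\mathbb{A}^1\times\widehat\cM)\times_{\cM_0\times L}B
\]
is \'etale over $\mathbb{A}^1\times\widehat\cM$. Over $\CC^\times$ it is isomorphic to $\CC^\times\times\cS$, by $(c,m,b)\mapsto(c,(cm,b))$. Its fiber over $0$ contains $\widehat\cM\times\{b_0\}$ as an open and closed subset.

To define $\mathrm{sp}$, pull a class back from $\cS$ to $\CC^\times\times\cS$, extend it to $\mathcal{Z}$, and restrict it to $\widehat\cM\times\{b_0\}$. Two extensions differ by a pushforward from the fiber over $0$. This restricts to zero, since the normal bundle of the fiber is equivariantly trivial. So $\mathrm{sp}$ is a well defined algebra homomorphism.

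Pullback along the projection $\CC^\times\times\widehat\cM\to\widehat\cM$ is surjective on $K_\bT$, and is split by restriction to $c=1$. Hence the action map and the projection induce the same pullback. For $\gamma\in K_\bT(\widehat\cM)$ we may therefore extend $p^*\gamma$ by the pullback of $\gamma$ along $\mathcal{Z}\to\widehat\cM$. This gives $\mathrm{sp}(p^*\gamma)=\gamma$.
\end{proof}

We define $\res_x=\mathrm{sp}\circ\psi^*$. It sends the tautological class $\tau$ to $\tau|_\Gamma$.

\section{The embedding: global case}\label{secembed}

\subsection{One step}

Fix a torus $\bT$ with characters $\hbar$ and $t_e$. A \emph{framing} is a $Q_0$-graded $\bT$-module. We write $[a]_i$ for the module $a$ placed at the vertex $i$.

\begin{Definition}
We write $W'\trade W$ if there are a graded $\bT$-module $U$ and a $\bT$-fixed simple point of $\mu^{-1}(0)\subset\bM(U,W')$ such that $W=\Delta(U,W')$.
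\end{Definition}

In the language of \cite{Nak01}, this says that the regular locus of a graded affine quiver variety is nonempty. By Example \ref{basic} with $\theta_0=0$, it makes $\cM_\theta(\dv,\dw)$ a slice of $\cM_\theta(\dv+\du,\dw')$ for every $\dv$.

\begin{Proposition}\label{embed}
Let $W'\trade W\oplus W''$ by means of $U$, and let $\theta$ be generic for $\dv+\du$. Suppose that a cocharacter of $\bT$ acts on $\bM(V,W)$ with positive weights. Then the inclusion of $\cM_\theta(\dv,\dw)$ in the slice $\cM=\cM_\theta(\dv,\dw+\dw'')$ lifts to a $\bT$-equivariant map $\sigma$ to $\cS$, and
\[
\Phi=\psi\circ\sigma:\cM_\theta(\dv,\dw)\to\cM_\theta(\dv+\du,\dw')
\]
is a closed embedding with $\Phi^*\cV'_i=\cV_i\oplus U_i$.
\end{Proposition}

The hypothesis always holds for $\bT=\bT_\dw$, since $t_e=a_{i,r}=c^{-1}$, $\hbar=c^{-2}$ acts on $\bM(V,W)$ as the scalar $c$.

\begin{proof}
The \'etale map $S\to\bN$ has a unique formal section $n\mapsto n+\sum_k y_k(n)$ through $0$, where $y_k:\bN\to F$ is homogeneous of degree $k$. By uniqueness it is $\Gamma$-equivariant. On $\bM(V,W)$, the map $y_k$ takes values in the part of $F$ of weight at least $k$, so it vanishes for large $k$. The section is therefore polynomial on $\bM(V,W)$. The function $g$ defining $Y$ pulls back to a $\bT$-invariant polynomial, which must be the constant $g(0)$. We obtain an equivariant map $\bM(V,W)\to S$, and hence $\sigma$.

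We also obtain a lift $Z\to B$ of the closed embedding of $Z=\cM_0(\dv,\dw)$ in $\cM_0\times L$. The variety $\cM_\theta(\dv,\dw)$ is closed in
\[
(\cM\times L)\times_{\cM_0\times L}Z=\cS\times_BZ=\cM'\times_{B'}Z .
\]
So it suffices to show that $Z\to B'$ is a closed embedding. This map is equivariant, and it is surjective on cotangent spaces at $0$ because $B\to B'$ is \'etale. Thus the image of $\CC[B']$ in the positively graded algebra $\CC[Z]$ contains homogeneous elements spanning the cotangent space at $0$. These generate $\CC[Z]$.
\end{proof}

Let $D\subset Q$ be a subquiver, not necessarily full, whose graph is an ADE Dynkin diagram. For a vertex $i$ of $D$, let $\Pi_i$ be the projective module over the preprojective algebra of $D$ spanned by the paths starting at $i$. Define $i^*$ by $\omega_{i^*}=-w_0\omega_i$ in the root system of $D$. The following facts are standard, see \cite[\S4]{BBK}: $\Pi_i$ is finite dimensional, its socle is one-dimensional and lies at $i^*$, and its dimension vector satisfies $C_D\du=\epsilon_i+\epsilon_{i^*}$. If $D$ is a path with end $i$, then $i^*$ is the other end and $\du=(1,\dots,1)$.

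\begin{Lemma}\label{move}
Let $a$ be a character. Let $U=\Pi_i$, where the path $h_r\cdots h_1$ has weight $at_{h_1}\cdots t_{h_r}$, and let $b$ be $\hbar$ times the weight of the socle. Then
\[
[a]_i+[b]_{i^*}\trade\sum_{h:j\to l}[t_hU_j]_l ,
\]
where $h$ runs over the arrows that are not in the double of $D$.
\end{Lemma}

\begin{proof}
Let the arrows outside $D$ act by zero. Let $I$ send $[a]_i$ to the generator and $[b]_{i^*}$ to zero. Let $J$ be a homogeneous map to $[b]_{i^*}$ that is nonzero on the socle. Then $IJ=0$, so we have a fixed point of $\mu^{-1}(0)$. It is simple because every nonzero submodule contains the socle. For the quiver $D$ alone, $\Delta(U,W')$ is an actual module of dimension $\epsilon_i+\epsilon_{i^*}-C_D\du=0$. Hence only the arrows outside $D$ contribute to (\ref{Delta}).
\end{proof}

\subsection{Repeated embeddings}

\begin{Lemma}\label{trans}
The relation $\trade$ is reflexive, transitive and compatible with direct sums.
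\end{Lemma}

\begin{proof}
Reflexivity is the case $U=0$, and a direct sum of simple points is simple for the sum of the framings.

Let $x_1$ on $U^1$ give $W^1\trade W^2$, and let $x_2$ on $U^2$ give $W^2\trade W^3$. Apply Proposition \ref{etale} to $x=x_1\oplus0$, with $V$ the underlying space of $U^2$. Then $x_2\in\bM$ is fixed by the copy of $\bT$ in $G\times\bT$ defined by $U^2$. The image of $S\to\bN$ is open and contains $0$, so it contains $cx_2$ for some $c\neq0$. A preimage $s\in S$ is fixed by the same torus, because the fibers are finite.

The Cartesian squares identify the fibers of the three vertical maps through $cx_2$, $s$ and $x+s$. Hence $x+s$ has closed orbit and trivial stabilizer. It is a fixed simple point on $U^1\oplus U^2$, and $\Delta(U^1\oplus U^2,W^1)=W^3$.
\end{proof}

For the rest of this subsection $\bT=\bT_\dw$. We grade its characters by $\deg t_h=1$, $\deg\hbar=2$ and $\deg a_{i,r}=0$.

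\begin{Proposition}\label{push}
Let $Q$ be connected, $o\in Q_0$ and $\ell\in\ZZ$. There is a framing $W'$ supported at $o$ such that $W'\trade W\oplus W''$ and all weights of $W''$ have degree at least $\ell$.
\end{Proposition}

\begin{proof}
We use Lemma \ref{trans} throughout. Lemma \ref{move} for a single vertex $k$ gives
\begin{equation}\label{elem}
[a+\hbar a]_k\trade\sum_{h:k\to j}[t_ha]_j .
\end{equation}
By induction on the distance from $o$, every $[a]_j$ is a summand of a framing obtained from one supported at $o$. This gives $W'\trade W\oplus W''$ with no condition on $W''$.

Let $[a]_j$ be a summand of $W''$. Apply Lemma \ref{move} to a shortest path from $j$ to $o$. It shows that $[a]_j+[b]_o$, for a suitable $b$, can be traded for a framing all of whose weights have degree greater than $\deg a$. Add such a $[b]_o$ to $W'$ for each summand of $W''$. The new $W''$ is zero or has larger minimal degree. Repeat until the bound $\ell$ is reached.
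\end{proof}

\begin{Proposition}\label{reach}
One can take $W''=0$ in the following cases: type $A_n$ with $o$ an end; type $D_n$ with $n$ odd and $o$ a spin vertex; type $E_n$ with $o$ the end of the leg with $n-4$ vertices. For every $D_n$, there is $W'\trade W$ with $W'$ supported at the vector vertex and one spin vertex.
\end{Proposition}

\begin{proof}
Call $j$ \emph{reachable} if every $[a]_j$ is obtained from a framing on the permitted vertices. We must show that all vertices are reachable. Let $D$ be a Dynkin component of the tree $Q\setminus\{j\}$, and let $k\in D$ be the neighbor of $j$. By Lemmas \ref{move} and \ref{trans}, $j$ is reachable if $i,i^*\in D$ are reachable and $(\Pi_i)_k$ is one-dimensional. This dimension is $(\omega_i+\omega_{i^*},\omega_k)$, which equals $1$ in two cases:
\begin{enumerate}
\item $D$ is a path with ends $i$ and $i^*$.
\item $D$ has type $D_r$, one of $i,k$ is the vector vertex, and the other is a spin vertex. Here $i^*=i$ if $i$ is the vector vertex or $r$ is even.
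\end{enumerate}
Case 1 settles type $A$. In a tree with three legs, it shows that a reachable leaf makes its leg and the center reachable. It also shows that a leg consisting of one vertex is reachable once the other two leaves are. This proves the last assertion.

For $D_n$ with $n$ odd, let $j$ be the vector vertex. For $E_n$, let $j\neq o$ be the end of a leg with two vertices. In both cases $Q\setminus\{j\}$ has type $D_{n-1}$, and case 2 with $i=o$ shows that $j$ is reachable. The third leg consists of one vertex, so we are done.
\end{proof}

\subsection{Examples}

\begin{Example}\label{exA}
Take the quiver $1\to\cdots\to m$, with $t_e=1$, and put $n=m-k$. Lemma \ref{move} for the path from $m$ to $k+2$ gives $[a\hbar^{1-n}]_m+[a]_{k+2}\trade[a]_{k+1}$. By iteration,
\[
[a(\hbar^{1-n}+\dots+\hbar^{-1}+1)]_m\trade[a]_{k+1},\qquad U_j=a(\hbar^{-1}+\dots+\hbar^{k+1-j})\quad(j>k+1).
\]
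The embedding of \cite{D} has the same map of tori and also pulls $\cV'_j$ back to $\cV_j\oplus U_j$. Tautological classes generate the $K$-theory \cite{MN}, so it induces the same pullback as our $\Phi$.
\end{Example}

\begin{Example}\label{exJ}
For the Jordan quiver write $\hbar=t_1t_2$. The module $U=a\,\CC[X_1,X_2]/(X_1^r,X_2^s)$, with $I$ and $J$ as in Lemma \ref{move}, gives
\[
a(1+t_1^rt_2^s)\trade a(t_1^r+t_2^s)\qquad(r,s\geq1).
\]
Proposition \ref{embed} applies with $(t_1,t_2,a)=(c^{-s},c^{-r},c^{rs-1})$. It embeds the instanton moduli space $\cM(n,2)$ in $\cM(n+rs,2)$.
\end{Example}

\section{Quasimaps}

\subsection{Definitions}

Our references are \cite{CKM} and \cite[\S\S4.3, 6, 7]{Ok}. The domain $\Sigma$ of a quasimap is $\mathbb{P}^1$, on which $\CC_q^\times$ acts with tangent weight $q$ at $0$. For quasimaps \emph{relative} to $\infty$, a chain of rational curves may be attached at $\infty$, and $\infty$ then denotes a marked point on its last component. A quasimap is a map $\Sigma\to\fX$ that sends $\infty$, the nodes, and all but finitely many other points to $\cM$. We require $\mathcal{L}_\theta$ to have positive degree on each added component. The degree of a quasimap is $d=(\deg\cV_i)_i$.

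We consider three moduli spaces $\qm$: all quasimaps with $\Sigma=\mathbb{P}^1$, all relative quasimaps, and the relative quasimaps that send $0$ to $\cM$. Each is the truncation of an open substack of the derived mapping stack over the smooth stack of domains. This induces the usual perfect obstruction theory \cite{STV}, with relative tangent complex
\[
H^\bullet(\Sigma,\ \fg\to\bM\to\hbar^{-1}\fg^*),
\]
and hence the sheaf $\mathcal{O}_{\mathrm{vir}}$.

For a virtual representation $\cR$ of $G\times\bT$, regarded as a bundle on $\Sigma$, put
\[
\mathscr{D}(\cR)=\hbar^{-\deg \cR/2}\det H^\bullet(\Sigma,\cR(-0))^{-1}.
\]
Let $P=R-\fg$ be the standard polarization. The symmetrized virtual structure sheaf is
\[
\vrs=\mathcal{O}_{\mathrm{vir}}\otimes\mathscr{D}(P).
\]
By Serre duality, $\mathscr{D}(P)$ is a square root of $\mathscr{K}_{\mathrm{vir}}\otimes\det P|_0/\det P|_\infty$, up to a constant power of $\hbar$. This is the normalization of \cite{D}: a summand $y\,\mathcal{O}(d)$ of $P$ contributes to localization formulas the factor
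\[
\{y\}_d=\frac{(\hbar y;q)_d}{(qy;q)_d}\,(-q\hbar^{-1/2})^d .
\]

For $\tau\in K_{G\times\bT}(pt)$, consider the series
\[
\sum_dz^d\,\ev_{\infty,*}\big(\qm^d,\ \vrs\otimes\ev_0^*\tau\big).
\]
For the three moduli spaces it is, respectively, the vertex function $\ver^{(\tau)}$, the capped vertex $\widehat\ver^{(\tau)}$, and the value $\Psi^{(\tau)}$ of the capping operator on $\tau$. We write $\ver=\ver^{(1)}$.

The map $\ev_\infty$ is proper on the $\CC_q^\times$-fixed locus, and the pushforward is defined by $\CC^\times_q$-localization. Thus the coefficients lie in $K_{\bT\times\CC_q^\times}(\cM)_{\mathbb{Q}}$, with $\hbar^{1/2}$ adjoined and with only the elements $1-q^k\chi$ inverted, where $k\ne0$ and $\chi$ is a character of $\bT$. In particular the series can be specialized along any homomorphism to $\bT$, and they are compatible with such a change of torus.

\subsection{Preservation of vertex functions}

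Return to the setting of section \ref{secnot}. Define $s_\alpha$ and $\lambda$ by the equality of characters of $G$
\[
\det P'=\lambda^2\det P,\qquad\lambda=\prod_\alpha(\det V_\alpha)^{s_\alpha}.
\]

\begin{Theorem}\label{main}
The $s_\alpha$ are integers. For $\mathbf{Z}\in\{\ver,\widehat\ver,\Psi\}$ and $\tau\in K_{G'\times\bT}(pt)$,
\begin{equation}\label{mainZ}
\psi^*\mathbf{Z}'^{(\tau)}_{\theta_0}(z)=p^*\Big(\lambda^{-1}\,\mathbf{Z}^{(\lambda\cdot\tau|_\Gamma)}\big|_{z_\alpha=z^{\beta_\alpha}}\Big).
\end{equation}
For the vertex function this reads
\begin{equation}\label{mainV}
\psi^*\ver'^{(\tau)}_{\theta_0}(z)=p^*\ver^{(\tau|_\Gamma)}(\tilde z),\qquad\tilde z_\alpha=q^{s_\alpha}z^{\beta_\alpha}.
\end{equation}
\end{Theorem}

Applying $\mathrm{sp}$ gives Theorem \ref{intro1}. In the situation of Proposition \ref{embed} we can apply $\sigma^*$ instead.

\begin{Corollary}\label{cor}
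In Proposition \ref{embed}, let $\widetilde\ver$ be the vertex function of $\cM_\theta(\dv,\dw+\dw'')$. Then
\[
\Phi^*\ver'^{(\tau)}(z)=\widetilde\ver^{(\tau|_\Gamma)}(\tilde z)\big|_{\cM_\theta(\dv,\dw)},\qquad \tilde z_i=q^{s_i}z_i,\quad s_i=\du_i-\sum_{e:i\to j}\du_j .
\]
In particular $\Phi^*$ preserves vertex functions when $W''=0$. Every descendant of $\cM_\theta(\dv,\dw)$ has the form $\tau|_\Gamma$.
\end{Corollary}

\begin{proof}
The exponent of $\det V_i$ in $\det P'/\det P$ is
\[
(C\du)_i+\sum_{e:j\to i}\du_j-\sum_{e:i\to j}\du_j=2\du_i-2\sum_{e:i\to j}\du_j .
\]
For the last assertion, the exterior powers and the inverse determinant of $V'_i-U_i$ restrict to those of $V_i$.
\end{proof}

In Example \ref{exA} we get $s_j=-1$ for $k+1\le j<m$ and $s_m=n-1$, which is the main theorem of \cite{D}. In Example \ref{exJ} there is no shift. By Proposition \ref{reach}, every descendant vertex function of type $A$, $D$, $E_6$ or $E_7$ is a pullback of one with minuscule framings.

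To speak of limits, take $\bT=\bT_\dw$ and put $\deg q=0$. The lowest degree of a monomial defines a valuation on the fraction field $\FF$ of $K_{\bT\times\CC_q^\times}(pt)[\hbar^{1/2}]$. Let $\FF_{\ge c}$ be the set of elements of valuation at least $c$. The subspaces $K(\cM^\bT)\otimes\FF_{\ge c}$ define a topology on
\[
K_{\bT\times\CC^\times_q}(\cM)\otimes\FF=K(\cM^\bT)\otimes\FF .
\]
Limits of series in $z$ are taken coefficientwise in this topology.

\begin{Theorem}\label{limit}
Let $Q$ be connected, let $o\in Q_0$, and let $\cM=\cM_\theta(\dv,\dw)$ with $\theta$ generic. There are $\bT_\dw$-equivariant closed embeddings
\[
\Phi_\ell:\cM\hookrightarrow\cM_{\theta_\ell}(\dv_\ell,N_\ell\,\epsilon_o),\qquad\ell\ge1,
\]
and rescalings $z_{(\ell)}$ of $z$ by powers of $q$ and $-\hbar^{1/2}$, such that every descendant $\tau$ has lifts $\tau_\ell$ with
\[
\lim_{\ell\to\infty}\Phi_\ell^*\ver_\ell^{(\tau_\ell)}(z_{(\ell)})=\ver^{(\tau)}(z).
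\]
The maps of tori preserve $\hbar$ and the $t_e$. The $\theta_\ell$ are generic, and $\theta_\ell=\theta^-$ if $\theta=\theta^-$.
\end{Theorem}

\begin{Theorem}\label{exact}
For a connected quiver $Q$ without loops, the following are equivalent.
\begin{enumerate}
\item[(a)] The graph of $Q$ is $A_n$, $D_n$ with $n$ odd, or $E_n$ with $n\ge6$.
\item[(b)] There is a vertex $o$ such that, for all $\theta,\dv,\dw$, the sequence in Theorem \ref{limit} can be taken constant.
\item[(c)] There is a vertex $o$ with the following property. For all $\dv,\dw$ and every $\bT_\dw$-fixed point $y\in\cM_{\theta^-}(\dv,\dw)$, there are a variety $\cM_{\theta^-}(\dv',N\epsilon_o)$, a homomorphism $\bT_\dw\to\bT_{N\epsilon_o}$ preserving $\hbar$, and a $\bT_\dw$-fixed point $y'$ of that variety, such that
\[
\ver'(z)|_{y'}=\ver(\tilde z)|_y
\]
and each $\tilde z_i/z_i$ is a signed monomial in $q$, $\hbar^{1/2}$ and the other equivariant parameters.
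\end{enumerate}
\end{Theorem}

\section{Proofs of Theorems \ref{main}, \ref{limit} and \ref{exact}}

\subsection{Comparison of quasimap spaces}

Fix one of the three moduli problems. Define $\qm(\fS)$ and $\qm(\fX'_f)$ in the same way, using the open substacks $\cS$ and $\cM'\cap\fX'_f$. Let $\qm_{\theta_0}(\fX')$ be the union of the components with $\theta_0\cdot d=0$.

\begin{Proposition}\label{cartesian}
Both squares of the diagram
\[
\begin{tikzcd}
\qm(\fX)\times L\arrow[d,"\ev_\infty"] & \qm(\fS)\arrow[l]\arrow[r]\arrow[d,"\ev_\infty"] & \qm_{\theta_0}(\fX')\arrow[d,"\ev_\infty"]\\
\cM\times L & \cS\arrow[l,"p"']\arrow[r,"\psi"] & \cM'
\end{tikzcd}
\]
are Cartesian. The two virtual structure sheaves have the same $\bT\times\CC_q^\times$-equivariant pullback to $\qm(\fS)$.
\end{Proposition}

\begin{proof}
We first show that $\qm(\fX'_f)$ is the open part of $\qm_{\theta_0}(\fX')$ where $f$ does not vanish at $\infty$. The generic point of each component of a quasimap is $\theta_0$-semistable. So $\mathcal{L}_{\theta_0}$ has nonnegative degree on each component. If $\theta_0\cdot d=0$, all these degrees vanish, and on each component $f$ is either zero or nowhere zero. Since $\Sigma$ is connected, $f$ is nowhere zero if it is nonzero at $\infty$. Conversely, if $f$ is nowhere zero then $\theta_0\cdot d=0$.

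For a family of domains $\pi:\Sigma_Z\to Z$ we have $\pi_*\mathcal{O}=\mathcal{O}_Z$. Hence every map from $\Sigma_Z$ to an affine scheme factors uniquely through $Z$. Apply this to $L$ and to the bottom row of Proposition \ref{etale}. The conditions defining quasimaps involve only the semistable loci and $\mathcal{L}_\theta$, and these correspond under $p$ and $\psi$. We get
\[
(\qm(\fX)\times L)\times_{\cM_0\times L}B=\qm(\fS)=\qm(\fX'_f)\times_{B'}B .
\]
The variety $\cS$ is obtained from $\cM\times L$ and $\cM'\cap\fX'_f$ by the same base changes, so the squares are Cartesian.

The maps $p$ and $\psi$ are \'etale maps of derived stacks, so they induce isomorphisms of tangent complexes. The same then holds for the induced maps of derived mapping stacks. The derived mapping stack to $L$ is $L$, because $R\pi_*\mathcal{O}=\mathcal{O}_Z$. Thus the top maps are \'etale and identify the obstruction theories. The construction of $\mathcal{O}_{\mathrm{vir}}$ commutes with such maps.
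\end{proof}

\subsection{Comparison of polarizations}

\begin{Lemma}\label{pol}
The $s_\alpha$ are integers, and on $\qm(\fS)$
\[
\mathscr{D}(P')=\mathscr{D}(P)\otimes\ev_0^*\lambda\otimes\ev_\infty^*\lambda^{-1}.
\]
\end{Lemma}

\begin{proof}
Let $L^{1/2}\subset L$ be a $\bT$-stable Lagrangian subspace. By (\ref{char}), the class $P'-P-L^{1/2}\in K_\Gamma(pt)$ changes sign under the involution $\cR\mapsto\hbar^{-1}\cR^*$. This involution permutes the irreducible representations. Therefore
\[
P'-P-L^{1/2}=\cR-\hbar^{-1}\cR^*
\]
for some $\cR\in K_\Gamma(pt)$. Taking determinants gives $\det\cR|_G=\lambda$, so the $s_\alpha$ are integers.

We have $\mathscr{D}(L^{1/2})=1$ because $H^\bullet(\mathcal{O}(-0))=0$. The residue at $0$ gives an equivariant isomorphism $\omega_\Sigma\cong\mathcal{O}(-0-\infty)$ in families. By Serre duality, $H^\bullet(\cR^*(-0))=-H^\bullet(\cR(-\infty))^\vee$, and this class has rank $-\deg\cR$. Hence
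\[
\mathscr{D}(\hbar^{-1}\cR^*)=\hbar^{-\deg\cR/2}\det H^\bullet(\cR(-\infty))^{-1},
\qquad
\mathscr{D}(\cR-\hbar^{-1}\cR^*)=\frac{\det\cR|_0}{\det\cR|_\infty}.
\]
The character of $\bT$ in $\det\cR$ cancels in the last ratio.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\CC^\times_q$ acts trivially on the bottom row of Proposition \ref{cartesian}, so the squares remain Cartesian on the fixed loci. Pushforward along the inclusion of the fixed locus, and along its proper map to the bottom row, both commute with \'etale base change. Hence so does the localized pushforward $\ev_{\infty,*}$.

A quasimap to $\fS$ of degree $(d_\alpha)$ gives a quasimap to $\fX'$ of degree $\sum_\alpha d_\alpha\beta_\alpha$. Only finitely many $(d_\alpha)$ occur over a given degree, since quasimap spaces of fixed degree have finite type. Every degree that occurs for $\fX$ occurs for $\fS$, because scaling moves any point of $\cM_0\times L$ into the image of $B$. So the substitution $z_\alpha=z^{\beta_\alpha}$ is well defined.

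By Proposition \ref{cartesian} and Lemma \ref{pol}, both sides of (\ref{mainZ}) equal
\[
\sum_{(d_\alpha)}z^{\sum d_\alpha\beta_\alpha}\,\lambda^{-1}\ev_{\infty,*}\big(\qm^{(d_\alpha)}(\fS),\ \mathcal{O}_{\mathrm{vir}}\otimes\mathscr{D}(P)\otimes\ev_0^*(\lambda\cdot\tau|_\Gamma)\big).
\]
If $\Sigma=\mathbb{P}^1$, then $\lambda$ on $\mathbb{P}^1\times\qm$ is the product of $\mathcal{O}(\sum s_\alpha d_\alpha)$ and a line bundle on $\qm$. So $\ev_0^*\lambda\otimes\ev_\infty^*\lambda^{-1}=q^{\sum s_\alpha d_\alpha}$, which gives (\ref{mainV}).
\end{proof}

\subsection{Removing the extra framings}

The next argument is the standard factorization of the vertex in a limit of framing parameters \cite[\S7.3]{Ok}. We need it uniformly in the number of extra framings.

\begin{proof}[Proof of Theorem \ref{limit}]
For each $\ell$ take $W'\trade W\oplus W''$ from Proposition \ref{push}. Choose $\theta_\ell$ generic for $\dv+\du$ and with the same signs as $\theta$ on all $\beta\le\dv$. Then $\theta_\ell$ defines the same $\cM$ and the same quasimaps to it. Let $\Phi_\ell$ be the embedding of Proposition \ref{embed}. Take $\tau_\ell$ and $s_i$ from Corollary \ref{cor}, and put
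\[
z_{(\ell),i}=q^{-s_i}(-\hbar^{1/2})^{-\dw''_i}z_i .
\]
By that corollary, we must show for each degree $d$ that
\[
(-\hbar^{1/2})^{-\dw''\cdot d}\,\widetilde\ver^{(\tau)}_d\big|_\cM\longrightarrow\ver_d^{(\tau)} .
\]

First regard the weights $b$ of $W''$ as coordinates on an independent torus. Its fixed quasimaps that send $\infty$ to $\cM$ are the quasimaps to $\cM$, with their own obstruction theory. Put $H_i=H^\bullet(\cV_i(-0))$, which has rank $d_i$. The virtual normal bundle, minus the normal bundle of $\cM$ at $\infty$, is
\[
\sum_i\sum_{b\in W''_i}\big(qb^{-1}H_i-b\hbar^{-1}H_i^\vee\big).
\]
Each $b$ also contributes $\hbar^{-d_i/2}\det(b^{-1}H_i)^{-1}$ to $\mathscr{D}(P)$. Write $\Lambda=\sum_k(-1)^k\Lambda^k$. Virtual localization gives
\begin{equation}\label{far}
(-\hbar^{1/2})^{-\dw''\cdot d}\,\widetilde\ver^{(\tau)}_d\big|_\cM=
\ev_{\infty,*}\Big(\vrs\otimes\ev_0^*\tau\otimes\prod_i\prod_{b\in W_i''}\frac{\Lambda(b\hbar^{-1}H_i^\vee)}{\Lambda(bq^{-1}H_i^\vee)}\Big).
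\end{equation}
The right side is computed on the $\bT\times\CC_q^\times$-fixed locus $\mathcal{F}$ of the space of degree $d$ quasimaps to $\cM$. This locus does not depend on $\ell$.

On $\mathcal{F}$, the ratio in (\ref{far}) lies in $K^0(\mathcal{F})\otimes\FF(b)$ and equals $1$ at $b=0$. So there is a constant $c$, independent of $\ell$, such that it can be evaluated at any character $b$ of degree at least $\ell>c$, with value in $1+K^0(\mathcal{F})\otimes\FF_{\ge\ell-c}$. This set is closed under multiplication, so it contains the whole product. The localization of $\vrs\otimes\ev_0^*\tau$ is a fixed element of $K_0(\mathcal{F})\otimes\FF$. Therefore (\ref{far}) differs from $\ver_d^{(\tau)}$ by an element of $K(\cM^\bT)\otimes\FF_{\ge\ell-c'}$, with $c'$ independent of $\ell$.
\end{proof}

\subsection{Terms of degree one}

For finite collections of variables $\sA$ and $\sB$, set
\[
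c(\sA,\sB)=\frac{1-\hbar}{1-q}\sum_{a\in\sA}\ \prod_{b\in\sB}\frac{1-\hbar a/b}{1-qa/b}\prod_{a'\in\sA\setminus a}\frac{1-\hbar q^{-1}a'/a}{1-a'/a}.
\]
The poles at $a=a'$ cancel by symmetry. So the only denominators are $1-q$ and $1-qa/b$, and we may substitute the weights of any $\bT$-modules for $\sA$ and $\sB$. Term by term,
\begin{equation}\label{cprops}
c(\sA+a,\sB+\hbar a)=\hbar q^{-1}c(\sA,\sB),\qquad c(\sA,\sB)\big|_{q=\hbar}=\dim\sA .
\end{equation}
The second identity survives a substitution in which $\hbar\ne1$ and the modules $\sB$ and $\hbar\sA$ have no common weight.

\begin{Lemma}\label{degone}
Let $Q$ have no loops and let $y\in\cM_{\theta^-}(\dv,\dw)^\bT$. Write $\Delta_i(\cV|_y,W)=\sB-\hbar\sA$, where the modules $\sB$ and $\hbar\sA$ have no common weight. The coefficient of $z_i$ in $\ver|_y$ is $c(\sA,\sB)$ times a signed monomial.
\end{Lemma}

\begin{proof}
Let $\theta_0$ be obtained from $\theta^-$ by setting the $i$th entry to zero, and let $x$ be the image of $y$. All unframed summands of $x$ are supported at $i$. By Example \ref{basic}, the slice is the cotangent bundle of a Grassmannian of quotients of $\Delta_i(U,W)$.

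The point $(y,b_0)\in\cS$ maps to a fixed point of the zero section. This is a quotient $\sA_1$ of $\Delta_i(U,W)$ with kernel $\sB_1$. We have $\cV|_y=U+[\sA_1]_i$, so $\Delta_i(\cV|_y,W)=\sB_1-\hbar\sA_1$. The vertex function of the slice at this point is the specialization of the series \cite{PSZ}
\[
\sum_{d_a\ge0}z^{\sum d_a}\prod_{a\in\sA_1}\prod_{b\in\sA_1+\sB_1}\{a/b\}_{d_a}\prod_{a,a'\in\sA_1}\{a/a'\}_{d_a-d_{a'}}^{-1}.
\]
Its linear coefficient is $c(\sA_1,\sB_1)$ times a power of $-q\hbar^{-1/2}$. Now apply (\ref{mainV}), and cancel common weights using (\ref{cprops}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Proposition \ref{reach} and Corollary \ref{cor} show that (a) implies (b). Taking $y'=\Phi(y)$ shows that (b) implies (c). Assume (c). We claim that for each vertex $j$ there are $\du\in\ZZ_{\ge0}^{Q_0}$ and $N_j\ge1$ with
\begin{equation}\label{numerical}
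C\du=N_j\epsilon_o-\epsilon_j .
\end{equation}

Put $\rho=1+2|Q_0|+2|Q_1|$. Take $\dv=(1,\dots,1)$ and all $\dw_i>2\rho+1$. Let $y$ have $X=J=0$, with $I_i$ the projection to the first coordinate. Then
\[
\Delta_i(\cV|_y,W)=\sum_{r\ge2}a_{i,r}+\sum_{h:l\to i}t_ha_{l,1}-\hbar a_{i,1},
\]
so $\dim\sA=1$ in Lemma \ref{degone}. Let $y'$ be given by (c), with modules $\sA',\sB'$ at the vertex $i$. Setting $q=\hbar$ in the coefficient of $z_i$ gives $\dim\sA'=1$. When $\sA=a$, the poles of $c(a,\sB)$ in $q$ are $1$ and the weights of $\sB/a$, with multiplicity. Comparing poles, we find characters $\chi_i$ with
\begin{equation}\label{match}
\Delta_i(\cV'|_{y'},W')=\chi_i\,\Delta_i(\cV|_y,W).
\end{equation}
The left side is formed with the arrow weights $t'_e$ by which $\bT_\dw$ acts on the second variety.

Let $\Xi$ be the group of characters generated by $\hbar$ and all $t_e$, $t'_e$, $\chi_i$ and $a_{i,1}$. Its rank is at most $\rho$. The $a_{i,r}$ are independent, so at most $2\rho$ of them are congruent to another one modulo $\Xi$. Choose $a=a_{j,r}$, with $r\ge2$, that is congruent to no other. In particular $a\notin\Xi$. Let $\du$ and $N_j$ be the dimensions of the parts of $\cV'|_{y'}$ and $W'$ with weights in $a\Xi$. Counting the weights of (\ref{match}) in $a\Xi$ gives (\ref{numerical}). If $N_j=0$, then $\du=0$ because $W'$ generates $\cV'|_{y'}$, and this contradicts (\ref{numerical}). The claim follows.

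Suppose that $Q$ contains an affine Dynkin diagram $Z$ other than $\widehat E_8$, as a subgraph that need not be full. Let $\delta$ be its null root, and call $j\in Z$ \emph{extending} if $\delta_j=1$. There are at least two extending vertices. Take one with $j\ne o$, and take $\du$ as in (\ref{numerical}). Then
\[
C_Z(\du|_Z)=\mathsf{r}-\epsilon_j,\qquad \mathsf{r}_i=N_j(\epsilon_o)_i+\sum_{\substack{h:l\to i\\ h\text{ not in }Z}}\du_l\ \ge0 .
\]
Pairing with $\delta$ shows that $\mathsf{r}=\epsilon_k$ for an extending vertex $k$. We have $k=j$. Otherwise $\du|_Z-\du_j\delta$ would express the minuscule weight $\omega_k$ of $Z\setminus\{j\}$ as an element of the root lattice. So $\mathsf{r}=\epsilon_j$, and in particular $o\notin Z$.

Fix a shortest path from $o$ to $Z$, ending at $j_0\in Z$. By (\ref{numerical}), $\du_o>0$, and $\du_i>0$ whenever $i\ne j$ has a neighbor in the support of $\du$. So $\du$ is positive along the path until it reaches $Z$. Hence $\mathsf{r}_{j_0}>0$ and $j=j_0$. Since $o\notin Z$, this argument applies to every extending vertex $j$, which is a contradiction.

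Thus $Q$ contains no $\widehat A_n$, $\widehat D_n$, $\widehat E_6$ or $\widehat E_7$, so its graph is $A_n$, $D_n$ or $E_n$. Finally, (\ref{numerical}) shows that $\epsilon_o$ generates the cokernel of $C$. For $D_n$ with $n$ even this cokernel is $(\ZZ/2)^2$, which is not cyclic. This proves (a).
\end{proof}

\end{document}
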